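\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tp}[1]{\mathfrak{L}(#1)}
\newcommand{\redw}[1]{\mathcal{R}(#1)}
\newcommand{\shredw}[1]{\mathcal{SR}(#1)}
\newcommand{\CS}[2]{\mathcal{CS}(#1,#2)}
\newcommand{\LMC}[1]{\mathcal{LMC}(#1)}
\newcommand{\longest}[1]{\omega_0^{(#1)}}
\newcommand{\wch}[1]{w^{(#1)}}
\newcommand{\EGQ}{\mathrm{EG}_Q}

\title{Maximum length chains in lollipop tubing lattices:\\
a short proof by first entries}
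\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahlberg and Fishel described the maximum length chains in the tubing lattice
of the lollipop graph $L_{m,n}$ in two ways: their reduced words are commuting
shuffles, and their Edelman--Greene recording tableaux are partially shiftable.
We give a short, self-contained proof of this theorem. We show that each of its
three conditions holds exactly when every one of $m,m+1,\ldots,m+n$ is the
first entry of some permutation in the chain.
\end{abstract}

\tableofcontents

\section{Introduction}

Stanley \cite{Stanley} showed that the weak order on $\fS_N$ has as many maximal
chains as the staircase has standard Young tableaux, and Edelman and Greene
\cite{EG} explained the equality with an insertion algorithm. Fishel and Nelson
\cite{FN} found that the same algorithm takes the longest chains of the Tamari
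lattice to the tableaux that stay standard when their rows are shifted.

Both lattices are tubing lattices $\tp{G}$, the first for the complete graph and
the second for the path. Between these graphs lies the lollipop $L_{m,n}$, a
complete graph on $m$ vertices with a path of $n$ edges attached. The subject of
this paper is the main theorem of Dahlberg and Fishel \cite[Theorem 5.18]{DF} on
the set $\LMC{L_{m,n}}$ of maximum length chains in $\tp{L_{m,n}}$. It is the
equivalence of the first three conditions below, whose terms are defined in the
sections that follow. The fourth condition is the one we add.

\begin{theorem*}[\ref{thm:main}]
Fix $m\ge1$ and $n\ge0$. For a reduced word $\rho$ of the longest permutation in
$\fS_{m+n}$, with chain of permutations $C$, these conditions are equivalent.
\begin{enumerate}[(1)]
\item $\rho$ belongs to the set $\CS mn$ of commuting shuffles.
\item The staircase tableau $\EGQ(\rho)$ is $n$-row-shiftable.
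\item $C\in\LMC{L_{m,n}}$.
\item Each of $m,m+1,\ldots,m+n$ is the first entry of a permutation in $C$.
\end{enumerate}
\end{theorem*}

We call a value that comes first somewhere in $C$ a \emph{leader}. Conditions
(1) and (3) are compared with (4) directly from their definitions. For (2) we
climb the tableau one row at a time: if the rows below row $i$ are shiftable,
then rows $i$ and $i+1$ are shiftable exactly when $i+1$ is a leader.

The proof in \cite{DF}, which is the only earlier one we know, goes through two
families of pattern-avoiding permutations and relies on the Fishel--Nelson
theorem and on Stanley's count of the reduced words of a vexillary permutation.
It passes from words to tableaux by following bump paths through a sequence of
commutations, and returns by analyzing the promotion algorithm that inverts the
insertion. We need none of these steps. The only properties of insertion we use
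are those of Lemma~\ref{lem:EG}, whose proof is included, and the Tamari case
comes out as $m=1$.

We turn to the earlier work behind the statement and the proof. Graph
associahedra come from \cite{CD,DJS,Postnikov}, and the order on tubings from
\cite{Forcey,Ronco}. Barnard and McConville \cite{BM} supplied the description
by permutations that we use. The Tamari case was revisited by Schilling,
Thi\'ery, White, and Williams \cite{STWW}, who treat its words as a commutation
class, and was recently extended to ornamentation lattices in \cite{BCLT}.

Closest to our method is the work of Linusson and Potka \cite{LP}. They
identified the \emph{frozen region} of an insertion tableau, where the entries
are as small as possible, with a component of the Rothe diagram, and used this
to reprove the Tamari case. Our frozen rows adapt their notion, and the formula
for the first entry in the proof of Lemma~\ref{lem:arrival} is the first-column
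case of their theorem. The division of a word into high and low steps in
Proposition~\ref{prop:shuffle} is taken from \cite{DF}. Finally, for $m=1$,
condition (4) is known in social choice theory as minimal richness, and Puppe
\cite{Puppe} used it to characterize single-peaked preferences.

Section~\ref{sec:prelim} fixes notation and reviews the insertion.
Section~\ref{sec:leaders} introduces leaders and relates them to the tubing
lattice. Section~\ref{sec:chains} relates them to commuting shuffles and to
standard Young tableaux, which proves the theorem, and ends with balanced
tableaux.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m\ge1$ and $n\ge0$ are integers, $N=m+n$, and $M=\binom N2$. We
write $[a,b]=\{a,a+1,\ldots,b\}$ and $[N]=[1,N]$.

\subsection{The weak order and its chains}

We display $w\in\fS_N$ as $[w(1),\ldots,w(N)]$ and compose permutations as
functions. If $s_x$ is the transposition of $x$ and $x+1$, then $ws_x$ is $w$
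with the entries in positions $x$ and $x+1$ swapped. A word
$\rho_1\cdots\rho_k$ \emph{represents} $s_{\rho_1}\cdots s_{\rho_k}$, and is
\emph{reduced} if no shorter word does. The reduced words for $w$ form the set
$\redw w$. Two letters \emph{commute} if they differ by at least $2$, and a
\emph{commutation} exchanges two adjacent commuting letters of a word.

The \emph{weak order} on $\fS_N$ has a cover $w\lessdot ws_x$ whenever
$w(x)<w(x+1)$. Its maximum is $\longest N=[N,\ldots,2,1]$, and its maximal
chains all have length $M$. They correspond to the words
$\rho\in\redw{\longest N}$ by
\[
C=\{\wch0\lessdot\wch1\lessdot\cdots\lessdot\wch M\},\qquad
\wch t=s_{\rho_1}\cdots s_{\rho_t}.
\]
We refer to $t$ as \emph{time}. \emph{Step} $t$ leads from $\wch{t-1}$ to
$\wch t$ by swapping two adjacent values $a<b$, so that $b$ comes to precede
$a$. Along the chain, each pair of values is swapped exactly once. From now on
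$\rho$ denotes a word in $\redw{\longest N}$ and $C$ denotes its chain.

\subsection{Insertion and tableaux}

A \emph{row} is a strictly increasing word, possibly empty, which we also regard
as a set.

\begin{definition}[\cite{EG}]\label{def:EG}
A letter $x$ is \emph{inserted} into a row $R$ by one of three rules.
\begin{enumerate}[({I}1)]
\item If $x$ exceeds every letter of $R$, append $x$ to $R$.
\item If $x\in R$, leave $R$ unchanged and \emph{bump} $x+1$.
\item Otherwise, replace the least letter $y>x$ of $R$ by $x$ and \emph{bump}
$y$.
\end{enumerate}
Begin with empty rows numbered $1,2,\ldots$. At step $t$ insert $\rho_t$ into
row $1$, and insert any letter bumped from a row into the next row. Let
$R_i^{(t)}$ be row $i$ after step $t$. The \emph{recording tableau}
$T=\EGQ(\rho)$ has as its entry $T(i,j)$ the time at which row $i$ reaches
length $j$.
\end{definition}

Edelman and Greene proved that $\EGQ$ is a bijection from $\redw{\longest N}$ to
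the standard Young tableaux of staircase shape $(N-1,\ldots,2,1)$
\cite[Theorem 6.26]{EG}. Our arguments use only the following elementary part of
their work.

\begin{lemma}[\cite{EG}]\label{lem:EG}
The insertion of $\rho$ has these properties.
\begin{enumerate}[(a)]
\item The concatenation $\cdots R_2^{(t)}R_1^{(t)}$ is a reduced word for
$\wch t$.
\item A letter bumped from a row was in that row just before the insertion.
\item $R_i^{(t)}\subseteq[i,N-1]$, with equality when $t=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x$ is inserted into $R$ and that the word $Rx$ is reduced. If
$x\in R$ then $x+1\in R$, since otherwise commutations would bring the two
copies of $x$ together. Hence $R=A\,x\,(x+1)\,B$ under (I2), and $R=A\,y\,B$
under (I3), where the letters of $A$ are less than $x$ and those of $B$ are
greater than $x+1$. Write $\equiv$ between words that represent the same
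permutation. Commutations and the braid relation give
\[
A\,x\,(x+1)\,B\cdot x\equiv(x+1)\cdot A\,x\,(x+1)\,B,
\qquad A\,y\,B\cdot x\equiv y\cdot A\,x\,B.
\]
By induction, $\cdots R_2^{(t-1)}R_1^{(t-1)}\rho_t$ is a reduced word for
$\wch t$. Apply these identities to rows $1,2,\ldots$ in turn. The word remains
a reduced word for $\wch t$ throughout, which proves (a) and (b). A bumped
letter is larger than the letter that bumps it, so
$R_i^{(t)}\subseteq[i,N-1]$. At time $M$ the rows hold
$M=\sum_{i=1}^{N-1}(N-i)$ letters, which forces equality.
\end{proof}

\begin{definition}[\cite{DF}]\label{def:shift}
A standard Young tableau $T$ of shape $(N-1,\ldots,1)$ is
\emph{$n$-row-shiftable} if
\begin{equation}\label{eq:shift}
T(i,j+1)<T(i+1,j)\qquad\text{for all }j\in[N-1-i]
\end{equation}
holds for every row index $i$ with $m-1\le i\le N-2$. It is \emph{shiftable} if
\eqref{eq:shift} holds for every $i\in[N-2]$; this is the case $m=1$.
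\end{definition}

\section{The tubing lattice \texorpdfstring{$\tp{L_{m,n}}$}{of the lollipop} and leaders}
\label{sec:leaders}

The \emph{lollipop} $L_{m,n}$ is the union of the complete graph on $[m]$ and
the path $m,m+1,\ldots,N$. Equivalently, for $a<b$ in $[N]$,
\begin{equation}\label{eq:edge}
ab\text{ is an edge}\iff\text{there is no }c\ge m\text{ with }a<c<b.
\end{equation}

Let $G=L_{m,n}$. Call $w\in\fS_N$ a \emph{$G$-permutation} if, for each set
$S=\{w(1),\ldots,w(k)\}$, the vertices $w(k)$ and $\max S$ lie in one component
of the induced subgraph $G|_S$. Following \cite{BM} and \cite[Section 3]{DF}, we
take the \emph{tubing lattice} $\tp G$ to be the set of $G$-permutations under
the weak order. No chain in it has length greater than $M$. Thus $C$ lies in the
set $\LMC G$ of maximum length chains if and only if every $\wch t$ is a
$G$-permutation.

\begin{definition}
A value $c\in[N]$ is a \emph{leader} of $\rho$ if $\wch t(1)=c$ for some
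$t\in[0,M]$.
\end{definition}

The values $1$ and $N$ are always leaders.

\begin{lemma}\label{lem:leader}
Let $c\in[N]$.
\begin{enumerate}[(a)]
\item If $c$ is a leader, then in no $\wch t$ is $c$ preceded by both a smaller
and a larger value.
\item If $c$ is not a leader, then some step changes the first two entries from
$a,b$ to $b,a$, where $a<c<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a time when $c$ is first, it has been swapped with all smaller values and
with no larger one. So no larger value precedes it before that time, and no
smaller value precedes it afterwards. This is (a). For (b), the first entry goes
from $1$ to $N$ without taking the value $c$. Take the earliest step that makes
it exceed $c$.
\end{proof}

\begin{proposition}\label{prop:lattice}
We have $C\in\LMC{L_{m,n}}$ if and only if every $c\in[m,N]$ is a leader of
$\rho$.
\end{proposition}

\begin{proof}
Suppose that every $c\in[m,N]$ is a leader. Let
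$S=\{\wch t(1),\ldots,\wch t(k)\}$, and let $a<b$ be elements of $S$ with no
element of $S$ between them. Any $c$ with $a<c<b$ is preceded in $\wch t$ by
both $a$ and $b$, so $c<m$ by Lemma~\ref{lem:leader}(a). By \eqref{eq:edge},
$ab$ is an edge. Hence every such $G|_S$ is connected, and every $\wch t$ is a
$G$-permutation.

If some $c\in[m,N]$ is not a leader, then by Lemma~\ref{lem:leader}(b) some
$\wch t$ begins with $b,a$, where $a<c<b$. By \eqref{eq:edge}, $ab$ is not an
edge, so $\wch t$ fails the definition of a $G$-permutation at $k=2$.
\end{proof}

\section{Maximum length chains as words and tableaux}\label{sec:chains}

\subsection{Commuting shuffles}

Let $v_{m,n}=[m,m+1,\ldots,N,m-1,\ldots,2,1]$. A word $\sigma\in\redw{v_{m,n}}$
swaps exactly the pairs $a<b$ with $a<m$. If it is followed by a word
$\tau\in\redw{\longest{n+1}}$, then $\tau$ reverses the first $n+1$ entries,
swapping each remaining pair once. So $\sigma\tau\in\redw{\longest N}$.

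\begin{definition}[\cite{DF}]
For such $\sigma$ and $\tau$, let $\CS\sigma\tau$ be the set of words reached
from $\sigma\tau$ by a sequence of commutations, each of which moves a letter of
$\tau$ leftward past a letter of $\sigma$. Let $\shredw{\longest{n+1}}$ be the
set of $\tau\in\redw{\longest{n+1}}$ for which $\EGQ(\tau)$ is shiftable. The
set $\CS mn$ of \emph{commuting shuffles} is the union of the sets
$\CS\sigma\tau$ over $\sigma\in\redw{v_{m,n}}$ and
$\tau\in\shredw{\longest{n+1}}$.
\end{definition}

\begin{lemma}\label{lem:commute}
Leaders behave as follows.
\begin{enumerate}[(a)]
\item A commutation does not change the set of leaders.
\item Let $\sigma\in\redw{v_{m,n}}$ and $\tau\in\redw{\longest{n+1}}$. A value
$c\in[m,N]$ is a leader of $\sigma\tau$ if and only if $c-m+1$ is a leader of
$\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
A commutation alters just one permutation of the chain, the one between the two
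steps. At least one of the two letters differs from $1$. So, both before and
after the commutation, this permutation has the same first entry as one of its
unaltered neighbors. This proves (a).

During $\sigma$ no value greater than $m$ passes $m$, so none comes first. From
$v_{m,n}$ onward, the first $n+1$ entries run through the chain of $\tau$ with
$m-1$ added to every value. This proves (b).
\end{proof}

\begin{proposition}\label{prop:shuffle}
Every $c\in[m,N]$ is a leader of $\rho$ if and only if $\rho\in\CS\sigma\tau$
for some $\sigma\in\redw{v_{m,n}}$ and some $\tau\in\redw{\longest{n+1}}$ whose
set of leaders is $[n+1]$.
\end{proposition}

\begin{proof}
The ``if'' direction is Lemma~\ref{lem:commute}. For the other direction, call a
step \emph{high} if both values it swaps are at least $m$, and \emph{low}
otherwise. Suppose that a high step swapping $c<b$ is immediately followed by a
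low step swapping $a<d$, so that $a<m\le c$. If $d$ were $b$ or $c$, then
between the two steps $a$ would lie to the left of the adjacent entries $b,c$.
This contradicts Lemma~\ref{lem:leader}(a) for the leader $c$. So the four
values are distinct, the two steps act on disjoint pairs of positions, and their
letters commute.

Commuting these letters performs the same two swaps in the opposite order. It
keeps the leaders, by Lemma~\ref{lem:commute}(a), so we may repeat the move
until all low steps precede all high steps. Write the resulting word as
$\sigma\tau$, with $\sigma$ low and $\tau$ high. Since $\sigma$ swaps exactly
the pairs whose smaller value is less than $m$, it lies in $\redw{v_{m,n}}$.
Then $\tau$ moves only the first $n+1$ entries and reverses them, so it lies in
$\redw{\longest{n+1}}$. Its set of leaders is $[n+1]$ by
Lemma~\ref{lem:commute}(b). Undoing the moves shows that
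$\rho\in\CS\sigma\tau$.
\end{proof}

\subsection{Standard Young tableaux}

Let $T=\EGQ(\rho)$. For $1\le i\le x\le N-1$, define the \emph{arrival time}
\[
f_i(x)=\min\{t: x\in R_i^{(t)}\},
\]
which exists by Lemma~\ref{lem:EG}(c). It is also the first time that $x$ is
inserted into row $i$. A row receives at most one letter at each step, so
different letters have different arrival times in a given row.

\begin{lemma}\label{lem:arrival}
Let $i\in[N-2]$.
\begin{enumerate}[(a)]
\item For $i<x\le N-1$ we have $f_i(x)<f_{i+1}(x)$.
\item For $i\le x\le N-2$ we have $f_i(x)<f_i(x+1)$ if and only if
$f_i(x)<f_{i+1}(x+1)$.
\item The value $i+1$ is a leader if and only if $f_i(i)<f_{i+1}(i+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:EG}(b), and it gives the ``only if''
direction of (b). For the other direction, suppose that $x+1$ arrives in row $i$
before $x$. When $x$ arrives, either $x+1$ has already been bumped from the row,
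or it is still there and $x$ bumps it. In both cases $f_{i+1}(x+1)\le f_i(x)$.

For (c), fix $t$ and let $c\in[N]$ be least with $c\notin R_c^{(t)}$. We claim
that $\wch t(1)=c$. Apply the letters of $\cdots R_2^{(t)}R_1^{(t)}$ to $1$,
from right to left. For $k<c$, row $k$ sends $k$ to $k+1$, because its leftmost
letter is $k$ and its other letters, being larger, fix $k$. The letters of the
remaining rows all exceed $c$, so they fix $c$. The claim now follows from
Lemma~\ref{lem:EG}(a).

No letter less than $k$ is ever inserted into row $k$. Therefore $k$ stays in
row $k$ once it arrives, and only $k$ can bump $k+1$ from that row. The latter
gives $f_1(1)\le f_2(2)\le\cdots\le f_{N-1}(N-1)$. By the claim,
$\wch t(1)=i+1$ exactly when $f_i(i)\le t<f_{i+1}(i+1)$.
\end{proof}

\begin{definition}
Row $i$ is \emph{frozen} if, at every time $t$, the word $R_i^{(t)}$ is an
initial segment, possibly empty, of $i,i+1,\ldots,N-1$.
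\end{definition}

In a frozen row, $T(i,j)=f_i(i+j-1)$. Moreover,
\begin{equation}\label{eq:frozen}
\text{row $i$ is frozen}\iff f_i(i)<f_i(i+1)<\cdots<f_i(N-1).
\end{equation}
Indeed, the letters of a frozen row must arrive in increasing order. Conversely,
if they arrive in that order, then by induction on time each inserted letter is
either already in the row, which is then unchanged, or is the next letter and is
appended.

\begin{proposition}\label{prop:row}
Let $i\in[N-2]$, and suppose that row $i+1$ is frozen. Then these conditions are
equivalent.
\begin{enumerate}[(i)]
\item Row $i$ is frozen.
\item The inequalities \eqref{eq:shift} hold for $i$.
\item The value $i+1$ is a leader.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Both rows are frozen, so Lemma~\ref{lem:arrival}(a) gives
\[
T(i,j+1)=f_i(i+j)<f_{i+1}(i+j)=T(i+1,j).
\]

(ii)$\Rightarrow$(i). Suppose that row $i$ is not frozen. It ends as $[i,N-1]$,
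so at some step $t$ it changes from a row that is not an initial segment into an
initial segment $[i,i+j-1]$. Only rule (I3) can do this. The bumped letter $y$
is no longer in the row, so $i+j\le y\le N-1$, and in particular
$j\in[N-1-i]$. At time $t$ the frozen row $i+1$ contains $y$, so its length is
at least $y-i\ge j$, while row $i$ has length $j$. Thus
$T(i+1,j)\le t<T(i,j+1)$, and (ii) fails.

(i)$\Leftrightarrow$(iii). For $i<x\le N-2$, Lemma~\ref{lem:arrival}(a) and
\eqref{eq:frozen} for row $i+1$ give
\[
f_i(x)<f_{i+1}(x)<f_{i+1}(x+1),
\]
so $f_i(x)<f_i(x+1)$ by Lemma~\ref{lem:arrival}(b). By \eqref{eq:frozen}, row
$i$ is therefore frozen if and only if $f_i(i)<f_i(i+1)$. By
Lemma~\ref{lem:arrival}(b) and (c), this holds if and only if $i+1$ is a leader.
\end{proof}

\begin{example}
Take $m=3$, $n=2$, and $\rho=2312\mathbf{1}43\mathbf{2}4\mathbf{1}$, where the
high steps are in bold. Then $\sigma=2312434$ and $\tau=121$. The first entries
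along the chain are $1,1,1,3,3,4,4,4,4,4,5$, and
\[
\ytableausetup{centertableaux}
T=\begin{ytableau}1&2&6&9\\3&4&7\\5&8\\10\end{ytableau}\,.
\]
The values $3$ and $4$ are leaders, rows $2$ and $3$ are frozen, and
\eqref{eq:shift} holds for $i=2,3$. The value $2$ is not a leader, and row $1$
is not frozen. Step $4$ changes that row from $13$ to $12$, which produces the
violation $T(2,2)\le4<T(1,3)$.
\end{example}

The three propositions combine to give the theorem of Dahlberg and Fishel,
together with our fourth condition.

\begin{theorem}\label{thm:main}
Fix $m\ge1$ and $n\ge0$. For $\rho\in\redw{\longest{m+n}}$, with chain of
permutations $C$, these conditions are equivalent.
\begin{enumerate}[(1)]
\item $\rho\in\CS mn$.
\item The staircase tableau $\EGQ(\rho)$ is $n$-row-shiftable.
\item $C\in\LMC{L_{m,n}}$.
\item Every $c\in[m,m+n]$ is a leader of $\rho$.
\end{enumerate}
\end{theorem}

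\begin{proof}
Proposition~\ref{prop:lattice} is the equivalence of (3) and (4).

Conditions (2) and (4) both hold if $N=1$, so in comparing them we assume
$N\ge2$. Put $k=\max(m-1,1)$. Row $N-1$ is frozen, since $N-1$ is the only
letter it can hold. Applying Proposition~\ref{prop:row} for
$i=N-2,N-3,\ldots,k$ in turn, we find that each of the statements
\[
\text{\eqref{eq:shift} holds for all }i\in[k,N-2],
\qquad\qquad
i+1\text{ is a leader for all }i\in[k,N-2]
\]
is equivalent to rows $k,\ldots,N-1$ all being frozen. The first statement is
(2). The second is (4), because $1$ and $N$ are always leaders.

Finally, apply the equivalence of (2) and (4) with $(1,n)$ in place of $(m,n)$.
It says that $\shredw{\longest{n+1}}$ consists of the words in
$\redw{\longest{n+1}}$ whose set of leaders is $[n+1]$. So
Proposition~\ref{prop:shuffle} is the equivalence of (1) and (4).
\end{proof}

\subsection{Balanced tableaux}

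The \emph{balanced tableau} $B$ of $\rho$ records in cell $(a,N-b+1)$ the time
at which the values $a<b$ are swapped. In \cite[Section 5.3]{DF} the theorem is
supplemented by one more equivalent condition:
\begin{equation}\label{eq:balanced}
B(a,N-b+1)<B(c,N-b+1)\qquad\text{whenever }a<c<b\text{ and }c\ge m.
\end{equation}
This too can be read from the leaders. If \eqref{eq:balanced} fails for $a<c<b$,
then just after $b$ passes $c$, both $a$ and $b$ precede $c$. So $c$ is not a
leader, by Lemma~\ref{lem:leader}(a). Conversely, if some $c\in[m,N]$ is not a
leader, then at the step given by Lemma~\ref{lem:leader}(b) the value $b$ passes
$a$ having already passed $c$. So \eqref{eq:balanced} fails.

\end{document}
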